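\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\mm}{minmod}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{On the Osher--Rudin conjecture and the continuum limit of shock filters in image processing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shock filters are a standard tool for sharpening images. In 1990 Osher and Rudin conjectured that the equation $u_t=-|u_x|F(u_{xx})$, with a Lipschitz edge detector $F$ and a continuous datum, has a unique solution which jumps only at the inflection points of the datum and keeps its total variation and local extrema. The conjecture does not say what a solution is. Two standard notions fail for elementary reasons, which leaves the limit of the Osher--Rudin difference scheme as the natural candidate. The available theory of this scheme concerns a fixed grid. We let the mesh size tend to zero and show that the conjecture is false in this sense as well. For detectors such as $s$, $\arctan s$ or $\tanh s$ and for almost every datum, analytic data included, the scheme converges uniformly to the datum itself at all times, so the limit does not solve the equation. For the clipped linear detector, jumps form from analytic data without inflection points. In contrast, for the discontinuous detector $F=\sgn$ the scheme converges for every continuous datum to an explicit solution with the conjectured properties. The main tools are a maximal inequality for the discrete slopes and an estimate on the expansion of volume in the space of data.
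\end{abstract}

\section{Conventions}

The subject of this paper is the one-dimensional shock filter
\begin{equation}\label{pde}
\left\{\begin{array}{l}
\partial_t u(t,x)=-|\partial_x u(t,x)|\,F(\partial_x^2u(t,x)),\\
u(0,x)=f(x).
\end{array}\right.
\end{equation}
The signal $f$ belongs to $C[0,1]$ and is continued by constants to the real line. The \emph{edge detector} $F:\R\to\R$ always satisfies
\[
F(0)=0,\qquad sF(s)>0\quad\text{for } s\neq0 .
\]

The grid has \emph{nodes} $x_i=ih$, $0\le i\le N$, where $h=1/N$. The $i$-th \emph{cell} is $(x_{i-1},x_i)$.

The time steps $\tau=\tau_N>0$ are fixed in advance, and $\lambda=\tau/h$.

$\mm(a,b)$ is the one of $a,b$ with the smaller modulus if $ab>0$, and is $0$ otherwise.

$r^\pm=\max(\pm r,0)$, and $\osc f=\max f-\min f$.

$|B|$ is the Lebesgue measure of a set $B$, and $\#B$ is its cardinality.

Total variation is understood pointwise, as a supremum over partitions.

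When $F$ is Lipschitz, $\Lambda$ is its Lipschitz constant. Constants $C$ do not depend on $N$.

When $\lambda<1$, $B_n$ is a binomial random variable with parameters $n$ and $\lambda$. The variable $hB_n$ has mean $n\tau$ and variance at most $n\tau h$, so
\begin{equation}\label{lln}
hB_{\lfloor t/\tau\rfloor}\to t\quad\text{in probability as } N\to\infty .
\end{equation}

\section{The discrete framework}

\subsection{Preliminaries}

The scheme of Osher and Rudin \cite{OR} starts from $u_i^0=f(x_i)$, keeps the values at the nodes $0$ and $N$ fixed, and updates the others by
\begin{equation}\label{scheme}
u_i^{n+1}=u_i^n-\lambda\,\big|\mm(d_i^n,d_{i+1}^n)\big|\,
F\Big(\frac{d_{i+1}^n-d_i^n}{h^2}\Big),\qquad d_i^n=u_i^n-u_{i-1}^n .
\end{equation}
We put $u_h(t,x)=u_i^n$ with $n=\lfloor t/\tau\rfloor$ and $i=\lfloor x/h\rfloor$. Throughout, we fix $V\ge1$ and $\theta\in(0,\frac12)$, consider data with $\osc f<V$, and impose the CFL condition
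\begin{equation}\label{cfl}
\lambda|F(s)|\le\theta\qquad\text{for } |s|\le V/h^2 .
\end{equation}
In particular, $\lambda\le\lambda_0:=1/F(1)$. No lower bound on $\lambda$ is assumed.

A \emph{run} is a maximal block of consecutive cells on which the numbers $d_i^0$ are all positive or all negative. The function $-u$ obeys \eqref{scheme} with the detector $-F(-s)$, and all our hypotheses are invariant under this change. It is therefore enough to describe an increasing run. If it has $M\le N$ cells, its differences form a point of
\[
\A_M=\Big\{a\in(0,\infty)^M:\ \sum_i a_i<V\Big\}.
\]
For $a\in\A_M$ and an interior node $1\le i\le M-1$ we set
\begin{gather*}
s_i=\frac{a_{i+1}-a_i}{h^2},\qquad m_i=\min(a_i,a_{i+1}),\qquad b_i=\max(a_i,a_{i+1}),\\
\alpha_i=\lambda F(s_i)^+,\qquad \beta_i=\lambda F(s_i)^-,\qquad
\phi_i=\lambda m_iF(s_i)=\alpha_ia_i-\beta_ia_{i+1}.
\end{gather*}
Fluxes and coefficients attached to the end nodes $0$ and $M$ are zero. Define
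\begin{equation}\label{S}
(Sa)_i=a_i+\phi_{i-1}-\phi_i=P_ia_i+\alpha_{i-1}a_{i-1}+\beta_ia_{i+1},
\qquad P_i=1-\alpha_i-\beta_{i-1}.
\end{equation}
By \eqref{cfl}, $1-2\theta\le P_i\le1$. Also $S$ preserves $\sum_i a_i$, so it maps $\A_M$ into itself. We write $a^n=S^na$, and $s_i^n,m_i^n,b_i^n,\phi_i^n$ for the quantities computed from $a^n$. Induction on $n$ gives

\begin{proposition}\label{runs}
The sign of $d_i^n$ does not depend on $n$. Nodes which are not interior to a run never move. In an increasing run the differences at step $n$ are $a^n$, and the next step changes the value at its $i$-th node by $-\phi_i^n$.
\end{proposition}

\begin{remark}
The resulting conservation of the discrete total variation and extrema is due to \cite{OR}. For $F=\sgn$, Welk and Weickert \cite{WW} and Welk, Weickert and Gali\'c \cite{WWG} proved well-posedness on a fixed grid and solved the semidiscrete problem explicitly. They also pointed out that no corresponding theory was available for \eqref{pde}. Existence results are known when the shock term is added to a fourth order Cahn--Hilliard operator \cite{MNS}.
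\end{remark}

Let $\xi_1,\xi_2,\dots$ be independent and uniformly distributed on $[-1,1]$. The random function
\[
Z(x)=\sum_{k\ge1}e^{-k}\xi_k\cos(\pi kx)
\]
is real analytic, and each of its derivatives has a deterministic bound.

\begin{definition}\label{ae}
A statement holds for \emph{almost every} $f$ if, for every $g\in C[0,1]$ and every $\sigma>0$, it holds for $f=g+\sigma Z$ with probability one.
\end{definition}

\begin{remark}
This is prevalence in the sense of Hunt, Sauer and Yorke \cite{HSY}, with an explicit measure. Since $g$ is arbitrary, such a statement holds on a prevalent, and hence dense, subset of each of the spaces $C^k[0,1]$, $0\le k\le\infty$. If $g$ is analytic, so is $f$.
\end{remark}

\subsection{Entropy and maximal estimates}

The two estimates of this subsection hold for every detector and every $a\in\A_M$. They use only the fact that the flux is directed from the smaller difference to the larger one.

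\begin{proposition}\label{entropy}
For every $L>0$,
\begin{align}
\sum_{n\ge0}\ \sum_i\frac{|\phi_i^n|\,|s_i^n|}{b_i^n}&\le VN^2\log N,\label{ent1}\\
\sum_{n\ge0}\ \sum_{i:\ b_i^n\le Lh}|\phi_i^n|\,|s_i^n|&\le LVN.\label{ent2}
\end{align}
\end{proposition}

\begin{proof}
Let $\Phi\in C^1(0,\infty)$ be convex. Summation by parts yields
\[
\sum_i\big(\Phi(a_i^{n+1})-\Phi(a_i^n)\big)\ge\sum_i\Phi'(a_i^n)(\phi_{i-1}^n-\phi_i^n)
=\sum_i|\phi_i^n|\big(\Phi'(b_i^n)-\Phi'(m_i^n)\big),
\]
and all terms on the right are nonnegative. We sum over $n$.

Take $\Phi(r)=r\log r$. If $\sum_i a_i=v$, then $\sum_i\Phi(a_i)$ lies between $v\log(v/M)$ and $v\log v$, so its total increase is at most $V\log N$. Since $\log(b_i/m_i)\ge(b_i-m_i)/b_i=h^2|s_i|/b_i$, we obtain \eqref{ent1}.

Take $\Phi(r)=\int_0^r\min(r',Lh)\,dr'$. Then $0\le\sum_i\Phi(a_i)\le LhV$, and $\Phi'(b_i)-\Phi'(m_i)=h^2|s_i|$ whenever $b_i\le Lh$. This gives \eqref{ent2}.
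\end{proof}

The next inequality says that steep cells cannot travel across the grid.

\begin{theorem}\label{maximal}
For every $L>0$,
\[
\#\Big\{j:\ \sup_{n\ge0}a_j^n>Lh\Big\}\le\frac{4VN}{L}.
\]
\end{theorem}

\begin{proof}
1. Put $c_i^n=\phi_i^n/(a_{i+1}^n-a_i^n)\ge0$, with $c_i^n=0$ if the denominator vanishes. Then $a^{n+1}=A_na^n$, where
\[
(A_np)_i=p_i+c_{i-1}^n(p_i-p_{i-1})+c_i^n(p_i-p_{i+1}).
\]
The matrix $A_n$ is symmetric and positive definite, and it preserves the sum of the components. Moreover, $(A_np)_i\ge p_i$ at a local maximum of $p$, and $(A_np)_i\le p_i$ at a local minimum. In particular, $A_n^{-1}$ maps probability vectors to probability vectors.

Call $p$ \emph{unimodal} if there are no $i<l<k$ with $p_l<\min(p_i,p_k)$. Suppose that such a triple exists. Replace $l$ by a minimum point of $p$ on $[i,k]$, and then $i$ and $k$ by maximum points of $p$ on $[1,l]$ and $[l,M]$. The three indices are now local extrema, so $(A_np)_l<\min((A_np)_i,(A_np)_k)$. Hence $A_n^{-1}$ preserves unimodality.

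2. Fix a cell $j$ and steps $k\le n_*$. Let $p^k$ be the $j$-th coordinate vector, and let $p^{n+1}=A_n^{-1}p^n$ for $n\ge k$. These are unimodal probability vectors. By symmetry of $A_n$, the product $p^n\cdot a^n$ does not depend on $n$, so
\begin{equation}\label{dual}
a_j^k=p^{n_*}\cdot a^{n_*}.
\end{equation}
We claim that $R(p^n)\le1$, where $R(p)=\sum_{i\ge j}\max_{l\ge i}p_l$. This is true for $n=k$. Assume it for $n$, and let $q$ be a maximum point of $p=p^{n+1}$. If $q\le j$, then $R(p)=\sum_{i\ge j}p_i\le1$. If $q>j$, we use
\[
p_q^n\ge p_q,\qquad
\sum_{i\ge q}p_i^n=\sum_{i\ge q}p_i+c_{q-1}^n(p_q-p_{q-1})\ge\sum_{i\ge q}p_i
\]
to get
\[
R(p)=(q-j)p_q+\sum_{i\ge q}p_i\le(q-j)p_q^n+\sum_{i\ge q}p_i^n\le R(p^n)\le1 .
\]

3. Let $a_j^*$ be the largest average of $a^{n_*}$ over a block of cells containing $j$. By Step 2, on $\{i\ge j\}$ the vector $p^{n_*}$ lies below a nonincreasing sequence with sum at most $1$. Such a sequence is a nonnegative combination of indicators of blocks starting at $j$. Therefore $\sum_{i\ge j}p_i^{n_*}a_i^{n_*}\le a_j^*$. The same holds for $\{i\le j\}$, and \eqref{dual} gives $a_j^k\le2a_j^*$ for all $k\le n_*$.

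The set $\{j:a_j^*>Lh/2\}$ is covered by blocks with average greater than $Lh/2$. In a minimal subcover each cell lies in at most two blocks, so this set has at most $4V/(Lh)$ elements. It remains to let $n_*\to\infty$.
\end{proof}

\begin{remark}
Read backward in time, the scheme is an averaging process on a path. The duality \eqref{dual} and the unimodality of the dual vectors are taken from H\"aggstr\"om's analysis of pairwise averaging \cite{Hag}; see also \cite[Section 2]{HH}.
\end{remark}

\section{The shock filter flow}

Osher and Rudin \cite{OR} introduced \eqref{pde} with a Lipschitz detector. They conjectured that for continuous $f$ it has a unique solution which jumps only at inflection points of $f$, and for which the total variation and the positions and values of the local extrema do not change in time. The conjecture is recorded as open in \cite[Section 3.3]{AK}.

We call $x\in(0,1)$ an \emph{inflection point} of $f$ if there is no neighborhood of $x$ on which $f$ is strictly convex, strictly concave or affine. Thus the junction of an affine piece and a strictly convex piece counts as an inflection point. For $f\in C^2$, every inflection point is a zero of $f''$.

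\subsection{Shock solutions}

\begin{definition}\label{sol}
A function $u:[0,\infty)\times[0,1]\to\R$ is a \emph{shock solution} of \eqref{pde} if

i) along some subsequence of grids, $u_h(t,\cdot)\to u(t,\cdot)$ almost everywhere, for every $t\ge0$;

ii) the equation holds at every interior point near which $u$ is of class $C^2$ and at which $\partial_x^2u\ne0$;

iii) each $u(t,\cdot)$ is continuous at all points of $(0,1)$ other than the inflection points of $f$;

iv) each $u(t,\cdot)$ has the same total variation as $f$, and every point of local maximum or minimum of $f$ is one for $u(t,\cdot)$, with the same value.
\end{definition}

\begin{observation}\label{why}
Condition ii) is a minimal consistency requirement, and iii), iv) are the conjectured properties. We include i) because the two usual notions of solution make the conjecture false for elementary reasons.

If the equation is only required almost everywhere, uniqueness fails for every detector. The datum $f(x)=x$ is stationary. A second solution is
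\[
u(t,x)=\min\Big\{x,\ \tfrac12\big((x+\tfrac12-F(1)t)^+\big)^2\Big\}\quad(x<1),\qquad u(t,1)=1 .
\]
It is Lipschitz for $x<1$, satisfies the equation classically off finitely many curves, and has properties ii)--iv).

If weak solutions are meant, existence fails for $F(s)=s$. Reversing time turns the equation into the $3$-Laplace flow $\partial_tw=\frac12\partial_x(|\partial_xw|\partial_xw)$. Its bounded weak solutions have locally H\"older continuous gradients, uniformly up to the final time \cite[Chapters VIII, IX]{DiB}. So a strictly convex datum with a corner admits no such solution.

Neither argument says anything about the functions which the filter actually computes. These are the subject of i).
\end{observation}

\begin{theorem}\label{freeze}
Let $F$ be Lipschitz, and let $F'$ be essentially bounded below by a positive constant on each compact subset of $\R\setminus\{0\}$. Then for almost every $f$ with $\osc f<V$, and for every $T>0$,
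\[
\lim_{N\to\infty}\ \sup_{0\le t\le T}\ \sup_{0\le x\le1}|u_h(t,x)-f(x)|=0 .
\]
If such an $f$ is of class $C^2$ and not affine on some interval, then \eqref{pde} has no shock solution.
\end{theorem}

\begin{theorem}\label{clip}
Let $F(s)=\max(-1,\min(1,s))$, and let $\lambda\in(0,\frac12)$ be independent of $N$. Almost every $f$ has the following property. Suppose that $f\in C^2[0,1]$, that $f'(y)>0$ at a point $y\in(0,1)$, and that $f''>1$ immediately to the left of $y$ and $f''<1$ immediately to its right. Then for all small $t>0$ and all $x$ close to $y$,
\begin{equation}\label{jump}
\lim_{N\to\infty}u_h(t,x)=f(x-t)\quad\text{if } x<y,\qquad
\liminf_{N\to\infty}u_h(t,x)\ge f(y)\quad\text{if } x>y .
\end{equation}
Thus every limit of the scheme jumps at $y$, although $f''(y)=1$, and \eqref{pde} has no shock solution.
\end{theorem}

\begin{remark}
Theorem \ref{freeze} covers the detectors $s$ and $s/(1+|s|)$. It also covers the smoothed signs $\tanh(ks)$ and $\frac2\pi\arctan(ks)$, cf.\ \cite{GSZ}, however large $k$ is. Steps may well appear on each fixed grid, but their heights tend to zero with $h$. This resembles the staircasing of the Perona--Malik scheme \cite{Ese}.

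Theorem \ref{clip} applies almost surely to $f=x+\frac34x^2-\frac16x^3+\sigma Z$ with small $\sigma$. These data are analytic and uniformly convex on $[0,1]$.
\end{remark}

\begin{remark}
The exceptional set in Theorem \ref{freeze} can be nonempty. Let $F$ be bounded, let $\lambda$ be constant, and take $f(x)=(1+x)^2$. By induction, $u_i^n$ is a quadratic polynomial in $x_i$ with leading coefficient $1$ for $n\le i\le N-n$. There \eqref{scheme} is the upwind scheme with speed $F(2)$, and $u_h\to f(x-F(2)t)$ in the triangle $t/\lambda<x<1-t/\lambda$.
\end{remark}

\subsection{Digression: on expansion of volume by the scheme}

In this subsection $F$ is Lipschitz and nondecreasing, and $W=-W$ is an open set on which $F'\ge c>0$ almost everywhere. For $T,\eta>0$ and $a\in\A_M$, let
\[
E_{T,\eta}(a)=\#\big\{(n,i):\ 0\le n\tau<T,\ \ m_i^n\ge\eta h,\ \ s_i^n\in W\big\}.
\]
At the pairs counted here the scheme is a nondegenerate backward diffusion, so it expands volume. Since the orbits stay in a bounded set, few of them can contain many such pairs. This principle is familiar from smooth ergodic theory, cf.\ \cite{BR}. The difficulty is that the scheme also contracts volume by driving differences to zero. Logarithmic coordinates remove most of this contraction, and \eqref{ent1} controls the rest.

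\begin{lemma}\label{volume}
For all $T,\eta,\varepsilon>0$ there is $c_0>0$ such that, for all large $N$ and all $M\le N$,
\[
\big|\{a\in\A_M:\ E_{T,\eta}(a)\ge\varepsilon N/\tau\}\big|\le\exp(-c_0N^2\log N).
\]
\end{lemma}

\begin{proof}
1. For fixed $N$ the map $S$ is Lipschitz. We show that it has a Lipschitz inverse on its image. For $a\ne\tilde a$ in $\A_M$ put $w_i=\sum_{l\le i}(a_l-\tilde a_l)$, $0\le i\le M$. Then $\max_i|w_i|$ is a norm of $a-\tilde a$, and the corresponding sums for $Sa-S\tilde a$ are $w_i-(\phi_i-\tilde\phi_i)$. Exchanging $a$ and $\tilde a$ if necessary, choose $i$ with $w_i=\max_l|w_l|>0$. If $i=M$, then $\phi_i=\tilde\phi_i=0$. Otherwise
\[
0\le a_i-\tilde a_i\le2w_i,\qquad -2w_i\le a_{i+1}-\tilde a_{i+1}\le0 .
\]
Hence $s_i\le\tilde s_i$ and $|m_i-\tilde m_i|\le2w_i$, so that
\[
\phi_i-\tilde\phi_i=\lambda(m_i-\tilde m_i)F(s_i)+\lambda\tilde m_i\big(F(s_i)-F(\tilde s_i)\big)\le2\theta w_i .
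\]
In both cases the norm of $Sa-S\tilde a$ is at least $1-2\theta$ times that of $a-\tilde a$.

It follows that preimages of null sets under $S$ are null. So for Lebesgue almost every $a$, every $s_i^n$ is nonzero, $F'(s_i^n)$ exists, and $F'(s_i^n)\ge c$ whenever $s_i^n\in W$. We consider only such $a$. The map $S$ is differentiable at every point of their orbits.

2. Put $\kappa_i=\lambda m_iF'(s_i)/h^2\ge0$. Then
\[
\frac{\partial\phi_i}{\partial a_i}=\alpha_i-\kappa_i,\qquad
\frac{\partial\phi_i}{\partial a_{i+1}}=\kappa_i-\beta_i .
\]
The matrix $DS$ is tridiagonal, with diagonal entries $P_i+\kappa_{i-1}+\kappa_i$. Since $\alpha_i\beta_i=0$, the product of its entries $(i,i+1)$ and $(i+1,i)$ is
\[
\pi_i=(\beta_i-\kappa_i)(\alpha_i-\kappa_i)\le\kappa_i^2 .
\]
The pivots of Gaussian elimination are $\gamma_1=P_1+\kappa_1$ and $\gamma_i=P_i+\kappa_{i-1}+\kappa_i-\pi_{i-1}/\gamma_{i-1}$. By induction $\gamma_i\ge P_i+\kappa_i$, because $\gamma_{i-1}>\kappa_{i-1}$ implies $\pi_{i-1}/\gamma_{i-1}\le\kappa_{i-1}$. Therefore
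\[
\det DS\ge\prod_iP_i(1+\kappa_i).
\]
In the coordinates $\log a_i$, the Jacobian of $S$ is $J=\det DS\cdot\prod_i a_i/(Sa)_i$. By \eqref{S} and $\log(1+r)\le r$,
\[
\sum_i\log\frac{(Sa)_i}{P_ia_i}\le\sum_i\frac{\alpha_{i-1}a_{i-1}+\beta_ia_{i+1}}{(1-2\theta)a_i}
=\frac1{1-2\theta}\sum_i\frac{|\phi_i|}{b_i}.
\]
Consequently,
\begin{equation}\label{jac}
\log J(a)\ge\sum_i\log(1+\kappa_i)-\frac1{1-2\theta}\sum_i\frac{|\phi_i|}{b_i}.
\end{equation}

3. Let $n_*=\lceil T/\tau\rceil$, so that $\lambda n_*\le TN+\lambda_0$. Put $K=\sqrt{\log N}$. If $|s_i^n|\le K$, then $|\phi_i^n|/b_i^n\le\lambda\Lambda K$. The other pairs are estimated by \eqref{ent1}. This gives
\begin{equation}\label{loss}
\sum_{n<n_*}\sum_i\frac{|\phi_i^n|}{b_i^n}\le Nn_*\lambda\Lambda K+\frac{VN^2\log N}{K}\le CN^2\sqrt{\log N}.
\end{equation}
At each pair counted by $E_{T,\eta}$ we have $\kappa_i^n\ge c\eta\lambda N$. Suppose that $E_{T,\eta}(a)\ge\varepsilon N/\tau=\varepsilon N^2/\lambda$. Since $r^{-1}\log(1+r)$ decreases and $\lambda\le\lambda_0$,
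\begin{equation}\label{gain}
\sum_{n<n_*}\sum_i\log(1+\kappa_i^n)\ge\frac{\varepsilon N^2}{\lambda}\log(1+c\eta\lambda N)
\ge\frac{\varepsilon N^2}{\lambda_0}\log(1+c\eta\lambda_0N).
\end{equation}
Set $c_0=\varepsilon/(4\lambda_0)$. By \eqref{jac}--\eqref{gain}, for large $N$ the Jacobian of $S^{n_*}$ at $a$ in logarithmic coordinates is at least $\exp(2c_0N^2\log N)$.

4. The points of $\A_M$ with some $a_i<e^{-N^3}$ form a set of measure at most $NV^Ne^{-N^3}$. Let $B$ be the remaining part of the set in the lemma. We have
\[
-\log P_i\le\frac{\alpha_i+\beta_{i-1}}{1-2\theta}\le C\lambda N^2,\qquad (Sa)_i\ge P_ia_i .
\]
Hence $-CN^3\le\log a_i^{n_*}\le\log V$ for $a\in B$. In logarithmic coordinates $S^{n_*}$ is thus an injective, locally Lipschitz map which sends $B$ into a cube of volume at most $(CN^3)^N$. The area formula, together with $da_i=a_i\,d\log a_i$, gives
\[
|B|\le V^N(CN^3)^N\exp(-2c_0N^2\log N).
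\]
For large $N$ the sum of the two bounds is at most $\exp(-c_0N^2\log N)$.
\end{proof}

\begin{proposition}\label{typical}
For almost every $f$ with $\osc f<V$, and for all $T,\eta>0$, the maximum of $E_{T,\eta}$ over the runs of $f$ is $o(N/\tau)$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Let $f=g+\sigma Z$ and $N\ge2$. Condition on all $\xi_k$ with $k>N$. Up to a fixed vector, $d^0=(d_1^0,\dots,d_N^0)$ is then equal to
\[
-\sum_{k=1}^N2\sigma e^{-k}\xi_k\sin\Big(\frac{\pi k}{2N}\Big)\,v^k,\qquad
v_i^k=\sin\frac{\pi k(i-\frac12)}{N}.
\]
The vectors $v^1,\dots,v^N$ are orthogonal and have length at least $\sqrt{N/2}\ge1$. So $d^0$ is uniformly distributed in a box whose edges are at least $4\sigma e^{-N}/N$. Its density is therefore at most $e^{CN^2}$.

Fix $T,\eta,\varepsilon$. There are at most $2N^2$ choices for the position and the sign of a run, and $\osc f<V$ implies $|d_i^0|<V$ for all $i$. By Lemma \ref{volume}, the probability that $\osc f<V$ and some run has $E_{T,\eta}\ge\varepsilon N/\tau$ is at most
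\[
2N^2(2V)^Ne^{CN^2}\exp(-c_0N^2\log N)
\]
for large $N$. This is summable. We apply the Borel--Cantelli lemma for all rational $T,\eta,\varepsilon$, and use the monotonicity of $E_{T,\eta}$ in $T$ and $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{freeze}}

\begin{proof}
1. Let $f$ satisfy the conclusion of Proposition \ref{typical} for each of the sets $W=\{1/K<|s|<K\}$, $K=2,3,\dots$. Fix $T,\rho>0$, and put $n_*=\lceil T/\tau\rceil$ and $L=16V/\rho$. Consider any run, which we may take to be increasing. Up to time $T$, the value at its $i$-th node changes by at most
\[
D_i=\sum_{n<n_*}|\phi_i^n| .
\]
Call an interior node \emph{good} if $b_i^n\le Lh$ for all $n$. By Theorem \ref{maximal}, at most $8VN/L=\rho N/2$ interior nodes are not good.

2. Let $K\ge2$ be an integer and let $\eta>0$. We divide the pairs $(n,i)$ with $n<n_*$ and $i$ good into three groups.

The pairs with $|s_i^n|\ge K$ contribute at most $LVN/K$ to $\sum|\phi_i^n|$, by \eqref{ent2}.

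The pairs with $1/K<|s_i^n|<K$ and $m_i^n\ge\eta h$ satisfy $|\phi_i^n|\le\tau\Lambda LK$. There are $o(N/\tau)$ of them, so they contribute $o(N)$.

At any other pair, either $|s_i^n|\le1/K$, or $|s_i^n|<K$ and $m_i^n<\eta h$. Hence $|\phi_i^n|\le\tau\Lambda(L/K+\eta K)$. There are at most $Nn_*$ such pairs.

Altogether, uniformly over the runs,
\[
\frac1N\sum_{i\ \mathrm{good}}D_i\le\frac{LV}{K}+(T+1)\Lambda\Big(\frac LK+\eta K\Big)+o(1).
\]
Choose $K$ large and then $\eta$ small, so that the right-hand side is less than $\rho^2/2$ for large $N$. Then at most $\rho N/2$ good nodes have $D_i>\rho$. So in each run at most $\rho N$ nodes have $D_i>\rho$.

3. The end nodes of a run do not move. Hence any node $i$ of the run lies between nodes $j\le i\le k$ of the same run with $D_j,D_k\le\rho$ and $i-j,\,k-i\le\rho N$. By Proposition \ref{runs}, for $n\le n_*$,
\[
u_j^0-\rho\le u_j^n\le u_i^n\le u_k^n\le u_k^0+\rho .
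\]
Thus $|u_i^n-u_i^0|\le\rho+\omega(\rho)$, where $\omega$ is the modulus of continuity of $f$. All other nodes are at rest. Since $\rho$ is arbitrary, the uniform convergence follows.

4. If $f$ is of class $C^2$ and not affine on an interval, then $f'f''\ne0$ on some open subinterval. This subinterval contains no inflection points. By i) and iii), a shock solution would equal $f$ there for all $t$. Then $\partial_tu=0$ while $|f'|F(f'')\ne0$, which contradicts ii).
\end{proof}

\subsection{Proof of Theorem \ref{clip}}

For the clipped detector, a node with $|s_i|\ge1$ keeps this property until an adjacent cell is almost flat.

\begin{lemma}\label{sat}
Let $F(s)=\max(-1,\min(1,s))$. In an increasing run:

a) if $s_i^n\ge1$ and $a_i^n\ge2h^2$, then $s_i^{n+1}\ge1$;

b) if $s_i^n\le-1$ and $a_{i+1}^n\ge2h^2$, then $s_i^{n+1}\le-1$;

c) if $s_i^n\le-1$, then $a_{i+1}^{n+1}\le a_{i+1}^n$.
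\end{lemma}

\begin{proof}
We omit the index $n$. In case a), $\phi_i=\lambda a_i$ and $\phi_{i+1}\le\lambda a_{i+1}$. We also have $\phi_{i-1}\le\lambda(a_i-h^2)$. This is clear if $s_{i-1}\ge1$ or $\phi_{i-1}\le0$. If $s=s_{i-1}\in(0,1)$, then $\phi_{i-1}=\lambda(a_i-h^2s)s$, and this expression increases in $s\in[0,1]$ because $a_i\ge2h^2$. Consequently,
\[
s_i^{n+1}=s_i+\frac{2\phi_i-\phi_{i+1}-\phi_{i-1}}{h^2}\ge(1-\lambda)s_i+\lambda\ge1 .
\]
Since $F$ is odd, b) follows by reversing the order of the cells. In case c), $\phi_i=-\lambda a_{i+1}$ and $|\phi_{i+1}|\le\lambda a_{i+1}$, so the claim follows from \eqref{S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clip}]
Condition \eqref{cfl} holds for every $V$. Let $f$ satisfy the conclusion of Proposition \ref{typical} with $W=(-1,1)$. Choose $\ell,\eta>0$ such that $[y-\ell,y+\ell]\subset(0,1)$, $f'\ge2\eta$ on this interval, $f''>1$ on $[y-\ell,y)$, and $f''<1$ on $(y,y+\ell]$. For large $N$ the nodes in this interval are interior to one increasing run. We keep the numbering of the whole grid, so that $a_i^n=d_i^n$. Put $t_0=\lambda\ell/4$.

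1. Let $l$ be the least index with $x_{l-1}\ge y-\ell$, and $r$ the largest index with $x_{r+1}\le y$. If $h\le\eta$, then
\begin{equation}\label{left}
s_i^n\ge1,\qquad a_i^n\ge2\eta h\qquad\text{for } l+n\le i\le r .
\end{equation}
This holds for $n=0$. The induction step follows from Lemma \ref{sat} a) and from $a_i^{n+1}=(1-\lambda)a_i^n+\lambda a_{i-1}^n$ for $l+n<i\le r$. In the range \eqref{left} the scheme reads $u_i^{n+1}=(1-\lambda)u_i^n+\lambda u_{i-1}^n$. Hence
\[
u_i^n=\E f(x_{i-B_n})\qquad\text{for } l+n-1\le i\le r .
\]
By \eqref{lln}, the first relation in \eqref{jump} holds for $t\le t_0$ and $y-\ell/2\le x<y$. Moreover, for large $N$,
\begin{equation}\label{anchor}
a_r^n\ge2\eta h,\qquad u_r^n\ge f(y)-C(h+n\tau)\qquad\text{for } n\tau\le t_0 .
\end{equation}

2. Fix $0<\rho<\min(\eta/2,t_0)$ and let $G=\{i\ge r:\ x_i\le y+\rho\}$. Then $\#G\le\rho N+3$. We take $N$ so large that
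\begin{equation}\label{small}
(\#G+2)h^2\le\eta h .
\end{equation}
We claim that for all large $N$ there are $n_0<\rho/\tau$ and $k_0\in G$ with $s_{k_0}^{n_0}\le-1$.

Suppose that this fails along a subsequence. By \eqref{anchor} and \eqref{small}, we then have $m_i^n\ge\eta h$ for all $i\in G$ and $n<\rho/\tau$. So every such pair with $s_i^n<1$ is counted by $E_{\rho,\eta}$. The number of these pairs is at most $\varepsilon_NN/\tau$, where $0<\varepsilon_N\to0$. Hence there is a step $n\le\sqrt{\varepsilon_N}/\tau$ at which $s_i^n\ge1$ for all but at most $\sqrt{\varepsilon_N}N$ nodes of $G$. At the remaining nodes $s_i^n>-1$. For this step,
\[
h\sum_{i\in G}|u_i^n-u_i^0|\le n\tau V\to0 .
\]
Take a nonnegative $\chi\in C_c^\infty(y,y+\rho)$, $\chi\not\equiv0$. Summing by parts twice, we find
\[
\int\chi\,dx\le\lim h\sum_is_i^n\chi(x_i)=\int f\chi''\,dx=\int f''\chi\,dx<\int\chi\,dx .
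\]
This contradiction proves the claim.

3. We construct a nonincreasing sequence $k(n)\in G$, $n_0\le n\le t_0/\tau$, with $k(n_0)=k_0$ and $s_{k(n)}^n\le-1$. Let $k=k(n)$ and $(n+1)\tau\le t_0$. Note that $u_k^{n+1}\ge u_k^n$. If $s_k^{n+1}\le-1$, put $k(n+1)=k$.

Otherwise $a_{k+1}^{n+1}<2h^2$ by Lemma \ref{sat} b), c). If $r\le i\le k$ and all of $s_i^{n+1},\dots,s_k^{n+1}$ exceed $-1$, then by \eqref{small}
\[
a_i^{n+1}<2h^2+(k-i+1)h^2\le\eta h .
\]
By \eqref{anchor} this is impossible for $i=r$. So there is a largest $k'\in[r,k)$ with $s_{k'}^{n+1}\le-1$, and $a_i^{n+1}\le\eta h$ for $k'<i\le k$. Put $k(n+1)=k'$.

In both cases
\[
u_{k(n+1)}^{n+1}\ge u_{k(n)}^n-\big(k(n)-k(n+1)\big)\eta h .
\]
We sum these inequalities and use $u_{k_0}^{n_0}\ge u_r^{n_0}$ and \eqref{anchor}. The result is
\[
u_{k(n)}^n\ge u_r^{n_0}-\eta h\,\#G\ge f(y)-C(\rho+h),
\]
with $C$ independent of $\rho$. Since $u^n$ increases along the run, $\liminf u_h(t,x)\ge f(y)-C\rho$ for $\rho<t\le t_0$ and $y+\rho<x\le y+\ell$. Letting $\rho\to0$ gives the second relation in \eqref{jump}. Finally, $f(y-t)<f(y)$, so i) and iii) cannot both hold.
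\end{proof}

\subsection{The sign detector}

We now take $F=\sgn$, with $\sgn0=0$, so that \eqref{cfl} means $\lambda\le\theta$. This form of the filter goes back to Kramer and Bruckner \cite{KB}.

Let $\I^+$ and $\I^-$ be the families of maximal open subintervals of $(0,1)$ on which $f$ is strictly convex and strictly concave, respectively. These intervals are pairwise disjoint. Let $z_I$ be the minimum point of $f$ on $\overline I$ if $I\in\I^+$, and the maximum point if $I\in\I^-$. For $x\in I\in\I^+\cup\I^-$, let $X_t(x)$ be the point of $[x-t,x+t]$ nearest to $z_I$. For all other $x$, let $X_t(x)=x$. Define
\begin{equation}\label{formula}
u(t,x)=f(X_t(x)).
\end{equation}
Thus $u(t,x)$ is the minimum of $f$ over $\overline I\cap[x-t,x+t]$ if $x\in I\in\I^+$, and the maximum over this set if $x\in I\in\I^-$.

\begin{theorem}\label{sign}
Let $F=\sgn$ and $f\in C[0,1]$. Then $u_h(t,x)\to u(t,x)$ as $N\to\infty$, for every $t\ge0$ and every $x$ outside the countable set of endpoints of the intervals in $\I^+\cup\I^-$. The function \eqref{formula} is a shock solution. Any other shock solution agrees with it almost everywhere, at each time.
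\end{theorem}

\begin{proof}
1. Put $\delta_i^n=d_{i+1}^n-d_i^n$ and $\mu_i^n=|\mm(d_i^n,d_{i+1}^n)|$. Then $|\delta_i^n|=|d_i^n|+|d_{i+1}^n|-2\mu_i^n$. Call a node convex, concave or neutral at step $n$ according as $\delta_i^n$ is positive, negative or zero. A convex node moves down by $\lambda\mu_i^n$, and its neighbors move by at most $\lambda|d_i^n|$ and $\lambda|d_{i+1}^n|$. Hence $\delta_i^{n+1}\ge(1-\lambda)\delta_i^n>0$. So convex nodes stay convex, and in the same way concave nodes stay concave. Directly from \eqref{scheme},
\begin{equation}\label{erode}
u_i^{n+1}\ge(1-\lambda)u_i^n+\lambda\min(u_{i-1}^n,u_i^n,u_{i+1}^n),
\end{equation}
with equality at convex nodes.

2. Let $U\subset(0,1)$ be an open interval on which $f$ is not strictly convex. We show that for large $N$ it contains a node which is never convex, and which therefore never moves down.

If $f$ is not convex on $U$, then for large $N$ some node in $U$ is concave at step $0$. Otherwise $f$ would be a locally uniform limit of convex functions there. This node stays concave.

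If $f$ is convex on $U$, it is affine on a subinterval. For large $N$ this subinterval contains three consecutive nodes which are neutral at step $0$. Suppose that all three become convex at some time. Then none of them is ever concave, so none ever moves up. While the middle node is neutral it is at rest, and its next second difference is the sum of the displacements of its neighbors, which is nonpositive. So it cannot become convex, a contradiction.

3. The convergence is trivial at $0$ and $1$. Fix $t\ge0$ and a point $x\in(0,1)$ which is not an endpoint of an interval in $\I^+\cup\I^-$. Put $H=\overline I$ if $x\in I\in\I^+$, and $H=\{x\}$ otherwise. In the first case $f$ is not strictly convex near an endpoint of $I$ lying in $(0,1)$. In the second case it is not strictly convex on any interval with endpoint $x$. Let $\varepsilon>0$. By Step 2, for large $N$ there are nodes $j\le\lfloor x/h\rfloor\le k$ within distance $\varepsilon$ of $H$ which never move down. Here the nodes $0$ and $N$ are allowed.

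For $j\le i\le k$ let
\[
e_i(q)=\min\{f(x_l):\ j\le l\le k,\ |l-i|\le q\}.
\]
We claim that $u_i^n\ge\E e_i(B_n)$. This is clear for $n=0$ and for $i\in\{j,k\}$. For the other $i$ it follows by induction from \eqref{erode}, since $e_l(q)\ge e_i(q+1)$ for $|l-i|\le1$. Using \eqref{lln} and then letting $\varepsilon\to0$, we obtain
\[
\liminf_{N\to\infty}u_h(t,x)\ge\min\{f(z):\ z\in H,\ |z-x|\le t\}.
\]
The right-hand side equals $u(t,x)$ unless $x$ lies in an interval of $\I^-$. Applying this to $-f$, we get $\limsup u_h(t,x)\le u(t,x)$ unless $x$ lies in an interval of $\I^+$.

4. Let $x\in I\in\I^+$. Take $z\in I$ with $|z-x|\le t$, say $z\le x$, and put $l=\lfloor z/h\rfloor$. For large $N$ the nodes $l\le i\le\lfloor x/h\rfloor$ are convex at all steps. So $u_l^n\le f(x_l)$, and $u_i^{n+1}\le(1-\lambda)u_i^n+\lambda u_{i-1}^n$ for the others. By induction,
\[
u_i^n\le\E f\big(x_{\max(i-B_n,\,l)}\big).
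\]
By \eqref{lln}, $\limsup u_h(t,x)\le f(z)$. The infimum over $z$ gives $\limsup u_h(t,x)\le u(t,x)$. The lower bound on the intervals of $\I^-$ is symmetric. This proves the convergence, and with it condition i) and the uniqueness.

5. The map $X_t$ is nondecreasing, and it is continuous on each $I\in\I^+\cup\I^-$. If $x\in(0,1)$ lies in no $\overline I$, then fixed points of $X_t$ accumulate at $x$ from both sides, so $X_t$ is continuous at $x$. The endpoints of the intervals $I$ in $(0,1)$ are inflection points. This proves iii).

For $t>0$, the points moved by $X_t$ form the disjoint open intervals $U$ into which the points $z_I$ cut the intervals $I$. On each $\overline U$ the function $f$ is strictly monotone, and $u(t,\cdot)$ is monotone with the same end values. Add to a partition of $[0,1]$ the endpoints of those $U$ which it meets. The variation sums of $f$ and $u(t,\cdot)$ then coincide, so their total variations are equal. A local extremum point $x$ of $f$ lies in no $U$, so $u(t,x)=f(x)$. On each side of $x$, either fixed points of $X_t$ accumulate or some $U$ ends at $x$. In both cases the extremal inequality passes to $u(t,\cdot)$. This proves iv).

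Finally, suppose that $u$ is of class $C^2$, with $\partial_x^2u>0$, on an open rectangle with spatial side $Y$. Then $Y$ meets no interval of $\I^-$, because $u(t,\cdot)$ is concave on these. The intervals of $\I^+$ cover a dense part of $Y$, because $u(t,\cdot)=f$ is not strictly convex on any interval disjoint from both families. On $I\in\I^+$ the function $u$ equals $f(x-t)$, $f(z_I)$ or $f(x+t)$ in the regions $x>z_I+t$, $|x-z_I|<t$ and $x<z_I-t$. In each of them $\partial_tu=-|\partial_xu|$. By continuity this holds in the whole rectangle. The case $\partial_x^2u<0$ is symmetric, and ii) follows.
\end{proof}

\begin{remark}
The picture of erosion on convex pieces and dilation on concave pieces is well known, see \cite{SRGB,WWG}. The persistence of convex nodes in Step 1 is the mechanism behind the explicit solution in \cite{WW,WWG}. For $f=\cos x$, with $\sgn\partial_x^2u$ replaced by $\sgn f''$, formula \eqref{formula} is derived by characteristics in \cite[Section 3.3]{AK}. Theorem \ref{sign} adds the passage to the limit in the unmodified scheme, for all continuous data.
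\end{remark}

\begin{remark}
Theorems \ref{freeze} and \ref{clip} disprove the conjecture in the sense of Definition \ref{sol}, and Theorem \ref{sign} proves it in the same sense for the sign detector. We have not determined the limit for the remaining Lipschitz detectors, for example the nonmonotone ones. The reduction to runs is one-dimensional, and we make no claim about the filter in the plane.
\end{remark}

\end{document}
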